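\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ZZhat}{\widehat{\ZZ}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Art}{\mathcal{C}_{\O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Mat}{\on{Mat}}
\newcommand{\GL}{\on{GL}}
\newcommand{\GLhat}{\widehat{\GL}}
\newcommand{\GSp}{\on{GSp}}
\newcommand{\GO}{\on{GO}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\adz}{\on{ad}^0(\rhobar)}
\newcommand{\ttau}{{\widetilde{\tau}}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
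\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Minimally Ramified Deformations as Fixed Points of Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booher proved that a symplectic or orthogonal mod $p$ representation of the Galois group of an $\ell$-adic field, with $\ell \neq p$, has a liftable minimally ramified deformation condition, and he computed the dimension of its tangent space. We give a short, self-contained proof. The condition is the fixed locus of the duality involution on its counterpart for $\GL_n$. The latter has explicit coordinates, and for odd $p$ smoothness passes to the fixed locus. Nothing about symplectic or orthogonal nilpotent orbits or their centralizers is required.
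\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix distinct primes $\ell$ and $p$, an $\ell$-adic field $L$ with absolute Galois group $\Gamma_L$, and a $p$-adic field $K$ with ring of integers $\O$ and residue field $k$. The universal lifting ring of a continuous representation $\rhobar : \Gamma_L \to G(k)$ is often singular, while global lifting arguments such as Ramakrishna's \cite{ram02} call for a large formally smooth quotient of it. When $G = \GL_n$, the minimally ramified condition of Clozel, Harris, and Taylor \cite[\S2.4.4]{cht08} provides one. Booher defined an analogue for symplectic and orthogonal groups, used for instance in \cite{boohergeometric} and \cite{pw}, and proved the following result \cite[Theorem 1.1]{booher}. Our purpose is to give a short proof of it.

\begin{thm} \label{thm:main}
Suppose that $G$ is $\GSp_n$ or $\GO_n$, that $p$ is odd with $p > n$, and that $\rhobar : \Gamma_L \to G(k)$ is continuous. Over a finite extension of $k$, the minimally ramified lifts of $\rhobar$ with fixed similitude character define a liftable deformation condition whose tangent space has dimension $\dim H^0(\Gamma_L, \adz)$.
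\end{thm}

The proof in \cite{booher} keeps track of the pairing at every stage:
\begin{itemize}
\item it reduces to tame representations by a decomposition compatible with both the pairing and Frobenius, which involves three cases;
\item it builds an integral representative for each symplectic and orthogonal nilpotent orbit;
\item it shows that the centralizers of these representatives are smooth over $\O$, using a flatness criterion and a description of their component groups.
\end{itemize}
Later work has widened the scope of this method. Hardesty \cite{hardesty} and Cotner \cite{cotner} proved smoothness of such centralizers in more general reductive groups, and Liu, Tian, Xiao, Zhang, and Zhu \cite{ltxzz} adapted Booher's argument to conjugate self-dual representations. Booher, Cotner, and Tang \cite{bct} treated all reductive groups for large $p$, by developing a theory of weakly reductive group schemes.

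Our approach is to forget the pairing until the last step. Write $g^*$ for the adjoint of a matrix $g$. The $G$-valued lifts with similitude character $\nu$ are the $\GL_n$-valued lifts fixed by the involution
\begin{equation} \label{eq:theta}
\theta(\rho) = \nu \cdot (\rho^*)^{-1}.
\end{equation}
The minimally ramified $\GL_n$-valued lifts are parametrized by a power series ring, and $\theta$ preserves them. Since $p$ is odd, there are coordinates on which $\theta$ acts by signs, so its fixed locus is again given by a power series ring. A square root trick shows that this fixed locus is Booher's condition. In particular, we never have to construct a $G$-valued lift: its existence is a consequence of the argument.

\begin{example}
Let $G = \GSp_4$, and suppose the image of inertia is generated by a transvection $\overline{u}$. The analysis in \cite{cht08} uses the stabilizer of the flag $0 \subset \ker(\overline{u} - 1) \subset k^4$. This flag is not self-dual, and imitating the analysis with parabolic subgroups of $\GSp_4$ can produce a condition which is not liftable \cite[Example 1.3]{booher}. However, the requirement that a lift $u$ keep the Jordan form of $\overline{u}$ is unchanged by $u \mapsto (u^*)^{-1}$. We need only this symmetry of the condition, and no symmetry of the coordinates used to study it.
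\end{example}

Most of the ingredients have earlier sources. The result for $\GL_n$, the lifts $\ttau$ of Lemma~\ref{lem:tau}, and the decomposition in Lemma~\ref{lem:decomp} are due to \cite[\S2.4.4]{cht08}; we reprove what we need, which is quick when $p > n$. The idea of purity is taken from \cite{booher}. Fixing inertia up to conjugacy and letting Frobenius vary in a coset of its centralizer is the mechanism of \cite[Proposition 5.6]{booher} and \cite[Theorem 6.16]{bct}. Lemma~\ref{lem:fixed} is a case of the classical smoothness of tame fixed loci (see \cite[\S3]{edixhoven}), and Lemma~\ref{lem:sqrt} is an infinitesimal form of a classical argument over fields (see \cite[\S1.4]{jantzen}). What we have not seen elsewhere is the deduction of Theorem~\ref{thm:main} by passing to fixed points. It is special to classical groups, and does not recover the general results of \cite{bct}.

\subsection{Structure of the Paper}
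Section~\ref{sec:def} reviews deformation conditions and proves the lemma on fixed points. Sections~\ref{sec:pure} and~\ref{sec:gln} involve no pairing: they lift the action of inertia and then parametrize the minimally ramified lifts for $\GL_n$. Section~\ref{sec:pairings} matches our definition with Booher's and proves Theorem~\ref{thm:main}.

\subsection{Notation and Assumptions}
Let $I \subset \Gamma_L$ be the inertia group and $\phi$ a lift of Frobenius, so that $\Gamma_L = I \rtimes \ZZhat$ with $\ZZhat$ generated by $\phi$. Let $\Lambda$ be the kernel of a surjection $I \to \ZZ_p$; it is normal in $\Gamma_L$ and its pro-order is prime to $p$. Choose a topological generator $\sigma$ of $I/\Lambda$. Then $\phi \sigma \phi^{-1} = \sigma^q$, where $q$ is a power of $\ell$.

The group $G$ is defined by a matrix $J \in \GL_n(\O)$ with $J^T = \pm J$. Put $g^* = J^{-1} g^T J$. A point of $G$ is a matrix $g$ for which $\mu(g) = g^* g$ is an invertible scalar, and $\adz$ is $\{X \in \Mat_n(k) : X^* = -X\}$ with $\Gamma_L$ acting by conjugation. We fix a continuous lift $\nu : \Gamma_L \to \O^\times$ of $\mu \circ \rhobar$, and assume:
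\begin{enumerate}[label={(A\arabic*)}]
\item \label{a1} $p$ is odd and $p > n$;
\item \label{a2} the composition factors of $\rhobar|_I$ are absolutely irreducible;
\item \label{a3} $\nu|_I$ has finite order prime to $p$.
\end{enumerate}
The first is a standing hypothesis in \cite{booher}, and the second holds after a finite extension of $k$. The third says that $\nu$ is itself minimally ramified. It is implicit in \cite{booher}, and Remark~\ref{rmk:nu} explains why it is necessary and how a twist handles any other $\nu$.

\section{Deformation Conditions and Fixed Points} \label{sec:def}

Let $\Art$ be the category of Artinian local $\O$-algebras with residue field $k$; its objects are finite rings. For $R \in \Art$ and a group scheme $H$ over $\O$, let $\widehat{H}(R)$ be the kernel of $H(R) \to H(k)$. All representations are continuous, and a subscript $R$ denotes base change. We use the terminology of \cite[Definitions 2.3 and 2.5]{booher}.

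\begin{defn}
A subfunctor $\D^\square$ of the functor of $G$-valued lifts of $\rhobar$ on $\Art$ is a \emph{lifting condition} if each $\D^\square(R)$ is stable under conjugation by $\widehat{G}(R)$, and if a lift to a fiber product $R_1 \times_{R_0} R_2$ belongs to $\D^\square$ exactly when both of its projections do. The sets $\D(R)$ of $\widehat{G}(R)$-conjugacy classes then form a \emph{deformation condition}, with \emph{tangent space} $\D(k[\epsilon]/\epsilon^2)$. It is \emph{liftable} if $\D$ takes small surjections to surjections.
\end{defn}

Call a functor on $\Art$ \emph{smooth} if it is pro-represented by some $\O[[x_1, \ldots, x_d]]$, that is, if it is isomorphic to $R \mapsto \m_R^{\oplus d}$. Such a functor preserves fiber products and surjections. Hence a smooth subfunctor of the functor of lifts which is stable under conjugation defines a liftable deformation condition.

\begin{lem} \label{lem:fixed}
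If $\theta$ is a natural involution of a smooth functor, then the subfunctor of fixed points is smooth.
\end{lem}

\begin{proof}
By Yoneda's lemma, $\theta$ is an involution of the $\O$-algebra $S = \O[[x_1, \ldots, x_d]]$. As $p$ is odd, the elements $x_i \pm \theta(x_i)$ of $\m_S$ span $\m_S / (\m_S^2 + \m_\O S)$. Select from them a basis $y_1, \ldots, y_a, z_1, \ldots, z_b$, with $\theta(y_i) = y_i$ and $\theta(z_j) = -z_j$. The endomorphism of $S$ sending the $x_i$ to these elements is surjective, hence bijective, so $S = \O[[y_1, \ldots, y_a, z_1, \ldots, z_b]]$. A map $S \to R$ is fixed by $\theta$ if and only if it kills every $z_j$. Thus $\O[[y_1, \ldots, y_a]]$ pro-represents the fixed points.
\end{proof}

We also use the most basic case of obstruction theory (see \cite{mazur}).

\begin{fact} \label{fact:obs}
Let $\tau : \Pi \to \GL_d(k)$ be a representation of a profinite group, with $p \nmid d$, and let $\delta : \Pi \to \O^\times$ lift $\det \tau$. Write $\mathfrak{sl}(\tau)$ for the endomorphisms of trace zero. If $H^1(\Pi, \mathfrak{sl}(\tau))$ and $H^2(\Pi, \mathfrak{sl}(\tau))$ vanish, then $\tau$ has a lift to $\O$ with determinant $\delta$, unique up to isomorphism.
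\end{fact}

Indeed, in passing from $\O/\m_\O^j$ to $\O/\m_\O^{j+1}$ the obstruction lies in $H^2$ and the ambiguity lies in $H^1$.

\section{Pure Representations of Inertia} \label{sec:pure}

In this section $R$ is $\O$ or an object of $\Art$, and a representation over $R$ is a finite free $R$-module with a continuous action of $I$.

\subsection{Decomposing Representations}
Let $\Sigma$ be the set of isomorphism classes of absolutely irreducible representations of $I$ over $k$ of dimension less than $p$.

\begin{lem} \label{lem:tau}
Let $\tau \in \Sigma$.
\begin{enumerate}
\item The restriction $\tau|_\Lambda$ is absolutely irreducible, and it determines $\tau$.
\item Up to isomorphism, $\tau$ has a unique lift $\ttau$ to $\O$ whose determinant has finite order prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Maschke's theorem, $B = \End_\Lambda(\tau \otimes \kbar)$ is a product of fewer than $p$ matrix algebras. The pro-$p$ group $I/\Lambda$ acts on $B$, with fixed ring $\kbar$. It must permute the factors trivially, so there is only one factor. Then $\sigma$ acts as conjugation by some $b \in B^\times$, by the Skolem--Noether theorem. This action fixes $b$, so $b$ is a scalar and the action is trivial. Hence $B = \kbar$, and $\tau|_\Lambda$ is absolutely irreducible. If $\tau' \in \Sigma$ and $\Hom_\Lambda(\tau, \tau') \neq 0$, then the pro-$p$ group $I/\Lambda$ fixes a non-zero vector of this space, so $\tau \simeq \tau'$. This proves (1).

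Since $p \nmid \dim \tau$, part (1) gives $\mathfrak{sl}(\tau)^\Lambda = 0$. The pro-order of $\Lambda$ is prime to $p$, so for all $i$
\[
H^i(I, \mathfrak{sl}(\tau)) = H^i(I/\Lambda, \mathfrak{sl}(\tau)^\Lambda) = 0.
\]
Now apply Fact~\ref{fact:obs} with $\delta$ the Teichm\"uller lift of $\det \tau$.
\end{proof}

For a representation $M$ over $R$, put $W_\tau(M) = \Hom_\Lambda(\ttau_R, M)$. It carries an action of $I/\Lambda$.

\begin{lem} \label{lem:decomp}
For $\tau, \tau' \in \Sigma$, the module $W_{\tau'}(\ttau_R)$ is $R \cdot \on{id}$ if $\tau = \tau'$, and is zero otherwise. If the composition factors of $M_k$ lie in $\Sigma$, then evaluation is an isomorphism of representations of $I$
\[
\bigoplus_{\tau \in \Sigma} \ttau \otimes_\O W_\tau(M) \longrightarrow M.
\]
\end{lem}

\begin{proof}
The kernel of $\GL_m(R) \to \GL_m(k)$ is pro-$p$, so $\Lambda$ acts on any representation through a finite group of order prime to $p$. Averaging over this group shows that $W_\tau(M)$ is free and that its formation commutes with base change. Both claims may therefore be checked over $k$. There, by Lemma~\ref{lem:tau}(1), they are Schur's lemma and the isotypic decomposition for $\Lambda$.
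\end{proof}

\subsection{Pure Lifts}

\begin{defn}
A representation $W$ over $\O$ is \emph{pure unipotent} if $\Lambda$ acts trivially and $\sigma$ acts on $W_K$ and $W_k$ by unipotent operators with the same Jordan block sizes. A representation over $\O$ is \emph{pure} if it is isomorphic to a finite sum $\bigoplus_{\tau \in \Sigma} \ttau \otimes W_\tau$ with every $W_\tau$ pure unipotent.
\end{defn}

Write $P^\vee$ for the dual of $P$, and $P^\phi$ for the module $P$ with $x \in I$ acting as $\phi x \phi^{-1}$.

\begin{prop} \label{prop:pure}
Pure representations have the following properties.
\begin{enumerate}
\item A representation $V$ over $k$ with composition factors in $\Sigma$ is the reduction of a pure representation.
\item If $P$ is pure, then so are $P^\phi$ and $P^\vee \otimes \nu$.
\item If $P$ and $P'$ are pure, then $\Hom_I(P, P') \otimes_\O R = \Hom_I(P_R, P'_R)$. In particular, every isomorphism $P_k \simeq P'_k$ lifts to an isomorphism $P \simeq P'$.
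\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:decomp}, it is enough to lift each $W_\tau(V)$. On this space $\sigma$ has $p$-power order, so it is unipotent. Put it in Jordan form, and let $u$ be the same matrix of zeros and ones over $\O$. Then $\sigma^z \mapsto \sum_i \binom{z}{i}(u-1)^i$, for $z \in \ZZ_p$, is a pure unipotent lift.

(2) By \ref{a3} and the uniqueness in Lemma~\ref{lem:tau}(2), both operations permute the representations $\ttau$. They replace the matrix $u$ of $\sigma$ on $W_\tau$ by $u^q$ or by the transpose of $u^{-1}$. For $c$ prime to $p$, the matrix $u^c - 1$ is $u - 1$ times an invertible polynomial in $u$. So the block sizes do not change, over $K$ or over $k$.

(3) Write $P = \bigoplus \ttau \otimes W_\tau$ and $P' = \bigoplus \ttau \otimes W'_\tau$. By Lemma~\ref{lem:decomp}, $\Hom_I(P_R, P'_R)$ is the kernel of the base change to $R$ of the endomorphism
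\[
f \mapsto \sigma f - f \sigma \qquad \text{of} \qquad \bigoplus_\tau \Hom_\O(W_\tau, W'_\tau).
\]
Over any field, the maps intertwining unipotent Jordan blocks of sizes $a$ and $b$ form a space of dimension $\min(a,b)$. So this endomorphism has the same rank over $K$ as over $k$. Its non-zero elementary divisors are therefore units, and its kernel commutes with base change.
\end{proof}

\begin{cor} \label{cor:conj}
Let $r : I \to \GL_m(\O)$ be pure, let $R \in \Art$, and let $r' : I \to \GL_m(R)$ have the same reduction as $r$. Then $r' \simeq P_R$ for some pure $P$ if and only if $r'$ is $\GLhat_m(R)$-conjugate to $r_R$.
\end{cor}

\begin{proof}
Given an isomorphism $\alpha : P_R \to r'$, lift its reduction to an isomorphism $\beta : P \to r$ using Proposition~\ref{prop:pure}(3). Then $\alpha \beta_R^{-1}$ lies in $\GLhat_m(R)$ and conjugates $r_R$ to $r'$. For the converse, take $P = r$.
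\end{proof}

\section{Minimally Ramified Deformations: General Linear Case} \label{sec:gln}

We now regard $\rhobar$ as taking values in $\GL_n(k)$.

\begin{defn} \label{defn:mr}
For $R \in \Art$, a lift $\rho : \Gamma_L \to \GL_n(R)$ of $\rhobar$ is \emph{minimally ramified} if $\rho|_I \simeq P_R$ for some pure $P$. Let $\D^\square_{\GL_n}(R)$ be the set of these lifts.
\end{defn}

\begin{prop} \label{prop:gln}
The functor $\D^\square_{\GL_n}$ is smooth.
\end{prop}

\begin{proof}
By \ref{a1}, \ref{a2}, and Proposition~\ref{prop:pure}(1), there is a pure lift $r : I \to \GL_n(\O)$ of $\rhobar|_I$. The algebra $E = \End_I(r)$ is a saturated submodule of $\Mat_n(\O)$, so we may write $\Mat_n(\O) = E \oplus C$ as $\O$-modules. Let $R \in \Art$ have maximal ideal $\m$. By Proposition~\ref{prop:pure}(3), the centralizer of $r_R$ in $\GLhat_n(R)$ is $1 + \m E_R$.

We first normalize the action of inertia. Let $\pi : \Mat_n(R) \to E_R$ be the projection along $C_R$. For $g \in \GLhat_n(R)$, the $R$-linear endomorphism $z \mapsto \pi(gz)$ of $E_R$ is the identity modulo $\m$. So there is a unique $z \in E_R$ with $\pi(gz) = 1$, and it lies in $1 + \m E_R$. In other words, the coset $g(1 + \m E_R)$ meets $1 + \m C_R$ exactly once. By Corollary~\ref{cor:conj}, a lift $\rho$ is thus minimally ramified if and only if
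\[
\rho|_I = (1+Y) \, r_R \, (1+Y)^{-1} \quad \text{for some } Y \in \m C_R,
\]
and then $Y$ is unique.

Next we list the lifts of $\rhobar$ which equal $r_R$ on $I$. As $\Gamma_L = I \rtimes \ZZhat$ and $\GL_n(R)$ is finite, evaluation at $\phi$ identifies them with the isomorphisms $r_R \to r_R^\phi$ lifting $\rhobar(\phi)$. By Proposition~\ref{prop:pure}(2) and (3), $\rhobar(\phi)$ lifts to an isomorphism $\Phi : r \to r^\phi$ over $\O$. So the lifts in question are the $\rho_X$, for $X \in \m E_R$, given by
\[
\rho_X|_I = r_R \quad \text{and} \quad \rho_X(\phi) = \Phi (1 + X).
\]

Therefore $(X, Y) \mapsto (1+Y) \rho_X (1+Y)^{-1}$ is a bijection from $\m E_R \oplus \m C_R \simeq \m^{\oplus n^2}$ to $\D^\square_{\GL_n}(R)$, natural in $R$.
\end{proof}

\section{Minimally Ramified Deformations with Pairings} \label{sec:pairings}

Let $\D^\square_{G,\nu}(R)$ be the set of lifts $\rho : \Gamma_L \to G(R)$ which satisfy $\mu \circ \rho = \nu$ and belong to $\D^\square_{\GL_n}(R)$. We check that this is Booher's condition, and then prove that it is smooth.

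\subsection{Comparison of Definitions}
We begin by recalling \cite[Definitions 3.9, 5.4, and 6.14]{booher}, with $k$ enlarged as required there. Let $M$ be the module underlying a lift $\rho : \Gamma_L \to G(R)$ with similitude character $\nu$. By Lemma~\ref{lem:tau}, the irreducible constituents of $\rhobar|_\Lambda$ are the restrictions of the composition factors $\tau$ of $\rhobar|_I$, and Booher's extension of such a constituent ``with tame determinant'' restricts to $\ttau$ on $I$. Put $\tau^* = \tau^\vee \otimes \nu$. For one $\tau$ in each $\Gamma_L$-orbit, he views the action on $W_\tau(M)$ as taking values in a group $G_\tau$ over $\O$:
\begin{itemize}
\item If $\tau^*$ is not conjugate to $\tau$, then $G_\tau$ is a general linear group.
\item If $\tau^* \simeq \tau$, then $W_\tau(M)$ has a perfect symmetric or alternating pairing, and $G_\tau$ is the corresponding similitude group.
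\item Otherwise, he writes the sum of the $\tau$- and $\tau^*$-isotypic parts of $M$ as $U \otimes W$, where $U|_I = \ttau \oplus \widetilde{\tau^*}$ and hence $W|_I \simeq W_\tau(M)$. Then $G_\tau$ is the similitude group of a perfect symmetric or alternating pairing on $W$.
\end{itemize}
He then fixes a nilpotent matrix $N_\tau$ over $\O$, skew for the pairing if there is one, which has the same Jordan block sizes over $K$ and $k$ and for which $u_\tau = \exp(N_\tau)$ lifts the action of $\sigma$ on $W_\tau(M_k)$. His condition is:
\begin{equation} \label{eq:booher}
\text{for each chosen $\tau$, $\sigma$ acts on $W_\tau(M)$ by a $\widehat{G}_\tau(R)$-conjugate of $u_\tau$.}
\end{equation}
The next lemma shows that the pairings play no role in it.

\begin{lem} \label{lem:sqrt}
Let $R \in \Art$, and equip $R^m$ with a perfect symmetric or alternating pairing, where $p \nmid m$. Suppose $u$ is an isometry, $g \in \GLhat_m(R)$, and $u' = g u g^{-1}$ is a similitude. Then $u' = h u h^{-1}$ for an isometry $h \in \GLhat_m(R)$.
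\end{lem}

\begin{proof}
The multiplier $c$ of $u'$ lies in $1 + \m_R$ and satisfies $c^m = \det(u')^2 = \det(u)^2 = 1$, so $c = 1$. Applying $x \mapsto (x^*)^{-1}$ to $u' = g u g^{-1}$ now gives $u' = (g^*)^{-1} u g^*$. Hence the self-adjoint matrix $a = g^* g$ commutes with $u$. As $a - 1$ is nilpotent and $p$ is odd, we may form
\[
s = \sum_{i \geq 0} \binom{-1/2}{i} (a-1)^i \in \GLhat_m(R).
\]
It is self-adjoint, commutes with $u$, and satisfies $s a s = 1$. Take $h = g s$.
\end{proof}

\begin{prop} \label{prop:compare}
The lift $\rho$ satisfies \eqref{eq:booher} if and only if it belongs to $\D^\square_{G,\nu}(R)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:decomp}, $\rho$ satisfies Definition~\ref{defn:mr} if and only if every $W_\tau(M)$ is the base change of a pure unipotent representation. Since $M \simeq M^\phi$, we have $W_{\tau^\phi}(M) \simeq W_\tau(M)^\phi$, so by Proposition~\ref{prop:pure}(2) it is enough to test one $\tau$ in each orbit. The matrix $u_\tau - 1$ is $N_\tau$ times an invertible polynomial in $N_\tau$, so $\sigma \mapsto u_\tau$ is pure unipotent. By Corollary~\ref{cor:conj}, the test is passed exactly when $\sigma$ acts on $W_\tau(M)$ by a $\GLhat_m(R)$-conjugate of $u_\tau$, where $m \leq n$ is the rank. This is equivalent to \eqref{eq:booher} by Lemma~\ref{lem:sqrt}.
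\end{proof}

\begin{remark}
The factorization $U \otimes W$ in the third case is asserted for every lift in \cite[\S6.3]{booher}, and is not part of the condition imposed there. It involves extending $W_\tau(M)$ beyond the stabilizer of $\tau$, and we neither claim nor need that this is always possible. The proof above shows that whenever it is, one gets the same condition by taking $G_\tau$ to be the general linear group of $W_\tau(M)$. In that form, \eqref{eq:booher} and Proposition~\ref{prop:compare} apply to every lift.
\end{remark}

\subsection{The Duality Involution}

\begin{thm} \label{thm:precise}
Assume \ref{a1}--\ref{a3}. The functor $\D^\square_{G,\nu}$ is smooth and defines a liftable deformation condition. The tangent space of this condition is
\[
H^1_{\on{nr}}(\Gamma_L, \adz) = \ker \left( H^1(\Gamma_L, \adz) \to H^1(I, \adz) \right),
\]
which has dimension $\dim H^0(\Gamma_L, \adz)$.
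\end{thm}

\begin{proof}
Formula \eqref{eq:theta} fixes $\rhobar$, so it defines a natural involution $\theta$ on the $\GL_n$-valued lifts of $\rhobar$. Since $\theta(\rho) \simeq \rho^\vee \otimes \nu$, Proposition~\ref{prop:pure}(2) shows that $\theta$ preserves $\D^\square_{\GL_n}$. A lift is fixed exactly when $\rho^* \rho = \nu$, so the fixed subfunctor is $\D^\square_{G,\nu}$. It is smooth by Proposition~\ref{prop:gln} and Lemma~\ref{lem:fixed}. It is stable under conjugation by $\widehat{G}(R)$, so it defines a liftable deformation condition.

The $G$-valued lifts to $k[\epsilon]/\epsilon^2$ with similitude character $\nu$ are the $(1 + \epsilon c) \rhobar$ with $c \in Z^1(\Gamma_L, \adz)$. As $\on{Lie} G_k$ is the sum of $\adz$ and the scalars, two of them give the same deformation exactly when their cocycles are cohomologous. The base change to $k[\epsilon]/\epsilon^2$ of a pure lift of $\rhobar|_I$ is the constant lift. So by Corollary~\ref{cor:conj}, $(1 + \epsilon c)\rhobar$ is minimally ramified if and only if $c|_I$ is a coboundary in $\Mat_n(k)$. Applying the equivariant projection $X \mapsto (X - X^*)/2$, this holds if and only if $c|_I$ is a coboundary in $\adz$. The tangent space is therefore $H^1_{\on{nr}}(\Gamma_L, \adz)$.

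By inflation and restriction this space is $H^1(\ZZhat, \adz^I)$, the cokernel of $\phi - 1$ on $\adz^I$. It has the same dimension as the kernel, which is $H^0(\Gamma_L, \adz)$.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:compare} and Theorem~\ref{thm:precise}.

\begin{remark} \label{rmk:nu}
Nothing is lost by assuming \ref{a3}. A liftable condition contains a compatible system of lifts to the rings $\O/\m_\O^j$. If these are minimally ramified, then their limit $\rho$ has determinant of finite order prime to $p$ on $I$. Since $\nu^n = (\det \rho)^2$ and $p \nmid n$, this forces \ref{a3}. An arbitrary lift $\nu$ of $\mu \circ \rhobar$ can still be written as $\nu_0 \eta^2$, where $\nu_0$ is the Teichm\"uller lift and $\eta$ has trivial reduction. Twisting $\D^\square_{G,\nu_0}$ by $\eta$ then gives a liftable deformation condition with similitude character $\nu$ and the same tangent space.
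\end{remark}

\begin{thebibliography}{LTXZZ21}

\bibitem[Boo19a]{booher}
J.~Booher, \emph{Minimally ramified deformations when $\ell \neq p$}, Compos. Math. \textbf{155} (2019), 1--37. Our references are to the version arXiv:1807.10743.

\bibitem[Boo19b]{boohergeometric}
J.~Booher, \emph{Producing geometric deformations of orthogonal and symplectic Galois representations}, J. Number Theory \textbf{195} (2019), 115--158.

\bibitem[BCT24]{bct}
J.~Booher, S.~Cotner, and S.~Tang, \emph{Lifting $G$-valued Galois representations when $\ell \neq p$}, Forum Math. Sigma \textbf{12} (2024); arXiv:2211.03768.

\bibitem[CHT08]{cht08}
L.~Clozel, M.~Harris, and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{108} (2008), 1--181.

\bibitem[Cot22]{cotner}
S.~Cotner, \emph{Centralizers of sections of a reductive group scheme}, arXiv:2203.15133.

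\bibitem[Edi92]{edixhoven}
B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[Har18]{hardesty}
W.~Hardesty, \emph{On the centralizer of a balanced nilpotent section}, arXiv:1810.06157.

\bibitem[Jan04]{jantzen}
J.~C. Jantzen, \emph{Nilpotent orbits in representation theory}, Lie theory, Progr. Math., vol.~228, Birkh\"auser, 2004, pp.~1--211.

\bibitem[LTXZZ21]{ltxzz}
Y.~Liu, Y.~Tian, L.~Xiao, W.~Zhang, and X.~Zhu, \emph{Deformation of rigid conjugate self-dual Galois representations}, arXiv:2108.06998.

\bibitem[Maz89]{mazur}
B.~Mazur, \emph{Deforming Galois representations}, Galois groups over $\mathbf{Q}$, Math. Sci. Res. Inst. Publ., vol.~16, Springer, 1989, pp.~385--437.

\bibitem[PW26]{pw}
H.~Peng and D.~Whitmore, \emph{An $R=T$ theorem for certain orthogonal Shimura varieties}, arXiv:2602.04778.

\bibitem[Ram02]{ram02}
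R.~Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. (2) \textbf{156} (2002), 115--154.

\end{thebibliography}

\end{document}
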